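# Fourier integral operators on isotropic functions without clean intersection

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guillemin, Uribe and Wang studied the action of Fourier integral operators on semiclassical isotropic functions under a clean intersection hypothesis. We replace that hypothesis by a Lipschitz inequality on the complexified canonical relation, which allows arbitrarily singular fibres. We also improve the order and, for analytic data, obtain complete asymptotic expansions. For analytic data and a Lagrangian target, the inequality holds automatically over almost every point. In the clean case we determine exactly when it holds, and the order we obtain is sharp.

## 1. Introduction

### 1.1. Previous results

Let $X,Y$ be manifolds of dimensions $n,m$. Let $F$ be a semiclassical Fourier integral operator (FIO) of order zero with canonical relation $\Gamma\subset T^*X\times (T^*Y)^-$. Let $\Sigma\subset T^*Y$ be isotropic, and put
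$$\mathcal C=\Gamma\cap(T^*X\times\Sigma).$$

Guillemin, Uribe and Wang [GUW1] defined the classes $I^r(\Sigma)$ of isotropic functions and proved their invariance under FIOs associated with canonical transformations. The main theorem of [GUW2] states that, if $\mathcal C$ is a clean intersection of excess $e$, then
$$F\,I^r(\Sigma)\subset I^{r+(m-n-e)/2}(\Gamma(\Sigma)).\tag{1}$$

Its predecessors are the clean calculus for Lagrangian distributions [DG] and the composition theorem, with symbols, for Hermite distributions [BG, Theorem 9.4]. To my knowledge, all general theorems of this kind assume clean intersection. Work on non-clean compositions, such as [GU], treats particular singularities and leads to other classes of distributions.

### 1.2. Setting

Let $\Sigma'\subset T^*X$ be isotropic and fix $p_0\in\Gamma\cap(\Sigma'\times\Sigma)$. Except in Theorem 4, $F$ is microlocalized in a sufficiently small neighbourhood of $p_0$. Constant factors $e^{ic/h}$ are ignored. Write $\varepsilon=\sqrt h$, with $0<h\le h_0$.

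The classes are defined by reduction to a model. After composing with FIOs associated with canonical transformations [GS], we may therefore assume that $p_0=0$ and
$$\Sigma=\{y''=0,\ \eta=0\},\qquad \Sigma'=\{x''=0,\ \xi=0\},$$
where $y=(y',y'')\in\mathbb R^k\times\mathbb R^l$ and $x=(x',x'')\in\mathbb R^{k'}\times\mathbb R^{l'}$. With the normalization of [GUW2],
$$Fu(x)=h^{-(n+N)/2}\int e^{i\phi(x,y,\theta)/h}a(x,y,\theta;h)\,u(y)\,dy\,d\theta,\qquad\theta\in\mathbb R^N .$$
Here $\phi$ is nondegenerate, $\phi(0)=0$, and $\Gamma=\{(x,\phi_x;y,-\phi_y):\phi_\theta=0\}$. The amplitude $a\sim\sum\varepsilon^ja_j$ is supported near $\zeta=(x,y,\theta)=0$. We call $F$ *elliptic* if $a_0(0)\neq0$.

If $\Gamma,\Sigma,\Sigma'$ are real analytic, we choose the coordinates and $\phi$ analytic. Amplitudes are only assumed smooth.

The *profile* of $u$ is $u^\sharp(y',U)=u(y',\varepsilon U)$. Profiles are cut off to a fixed compact set in $y'$. Put
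$$|u|_s=\max_{2|\alpha|+|\beta|+|\gamma|\le 2s}\ \sup\big|\partial_{y'}^\alpha U^\beta\partial_U^\gamma u^\sharp\big| ,$$
and similarly on $X$. Then $u\in I^r(\Sigma)$ means that $u^\sharp\sim h^r\sum\varepsilon^j\varphi_j$ in these norms.

We write $u\in I^{r-}(\Sigma)$ if $|u|_s=O(h^{r-\delta})$ for all $s$ and all $\delta>0$. Theorem 1(a), which is proved in the model, shows when applied to canonical graphs that this class is independent of the reduction.

**The hypothesis.** Let $\mathcal J_\Sigma$ be the ideal of functions that vanish on $\Sigma$ and whose Hamilton fields are tangent to $\Sigma$. In the model it is generated by $\eta'$ and the quadratic monomials in $(y'',\eta'')$.

Let $f=(f_i)$ and $g=(g_i)$ be generators of $\mathcal J_{\Sigma'}$ and $\mathcal J_\Sigma$, pulled back to $\Gamma$. Take coordinates $\gamma$ on $\Gamma$ and almost analytic extensions $\tilde f,\tilde g$. For $0<\mu\le1$, consider the condition
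$$|\tilde f|\le C_j\big(|\tilde g|^\mu+|\operatorname{Im}\gamma|^j\big)\quad\text{for every } j,\text{ on a complex neighbourhood of }p_0. \tag{$L_\mu$}$$

This is independent of all choices. Indeed, almost analytic extension is unique modulo $O(|\operatorname{Im}\gamma|^\infty)$ and respects sums, products and changes of coordinates [MS, §1].

For analytic data, $(L_1)$ says that $|f|\le C|g|$ on the complexification of $\Gamma$. For smooth data, $(L_1)$ holds if each $f_i$ lies in the ideal $(g)$, or is merely integral over it. If $X$ is a point, $(L_1)$ is vacuous.

**The order.** Let $\mathcal N=\{\dot w:(0,\dot w)\in T_{p_0}\Gamma\}$, let $\perp$ denote the symplectic orthogonal, and put
$$d_0=\dim(\mathcal N\cap T\Sigma),\qquad e=\dim(\mathcal N\cap T\Sigma^\perp).$$
The number $e$ is the codimension of $T\Gamma+T(T^*X\times\Sigma)$, so in the clean case it is the excess in (1). Clearly $d_0\le e$.

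Call a real number $d\le d_0$ *admissible* if, near $p_0$,
$$\operatorname{vol}\{p\in\Gamma:\operatorname{dist}(p,\Sigma'\times\Sigma)\le\delta\}\le C\delta^{\,n+m-k'-d}\qquad(\delta>0).$$
The value $d=d_0$ is always admissible, because $\dim\big(T\Gamma\cap(T\Sigma'\times T\Sigma)\big)\le k'+d_0$.

### 1.3. New results

**Theorem 1 (composition without cleanness).** *Assume $(L_1)$. Let $d$ be admissible and put $r'=r+(m-n-d)/2$.*

*(a) $F$ maps $I^{r-}(\Sigma)$ into $I^{r'-}(\Sigma')$.*

*(b) If $\Gamma,\Sigma,\Sigma'$ are real analytic, there are integers $Q,J$ such that for every $u\in I^r(\Sigma)$,*
$$Fu\sim\sum_{\substack{\alpha\in r+Q^{-1}\mathbb Z\\ \alpha\ge r'}}\ \sum_{j=0}^Jh^\alpha(\log h)^j\,v_{\alpha j},\qquad v_{\alpha j}\in I^0(\Sigma'),\tag{2}$$
*in all the norms $|\cdot|_s$. No logarithm occurs with $\alpha=r'$.*

The theorem rests on the following estimate.

**Theorem 2.** *If $(L_\mu)$ holds, there is $M$ such that for all integers $s\ge0$,*
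$$|Fu|_s\le C_s\,h^{-M-(1-\mu)s}\,|u|_{\mu s+M}.\tag{$T_\mu$}$$
*Conversely, if $F$ is elliptic and satisfies $(T_\mu)$, then $|f|\le C_\nu|g|^\nu$ at the real points of $\Gamma$ near $p_0$, for every $0<\nu<\mu$.*

**Theorem 3 (the clean case).** *Suppose that $\mathcal C$ is a clean intersection and that the projection $\pi_X$ maps $\mathcal C$ into $\Sigma'$. The following are equivalent:*

1. *$\pi_X:\mathcal C\to\Sigma'$ is a submersion at $p_0$.*
2. *$(L_1)$ holds.*
3. *Some elliptic $F$ satisfies $(T_\mu)$ for some $\mu>1/2$.*

*When they hold, $d_0$ is the fibre dimension and*
$$F\,I^r(\Sigma)\subset I^{r+(m-n-d_0)/2}(\Sigma').$$
*For elliptic $F$ this order cannot be improved.*

**Theorem 4 (no intersection hypothesis).** *Let $\Gamma,\Sigma,\Sigma'$ be closed real analytic submanifolds, with $\Sigma'$ Lagrangian, and let $K\subset\Gamma$ be compact. There is a compact set $E\subset\Sigma'$ of measure zero such that $(L_1)$ holds at every point of $K\cap((\Sigma'\setminus E)\times\Sigma)$.*

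*Consequently, if $F$ is microlocalized in $K$ and $u\in I^r(\Sigma)$, then microlocally near each point of $\Sigma'\setminus E$, $Fu$ is a finite sum of expansions (2) multiplied by factors $e^{ic/h}$.*

Statement (1) tacitly requires $\pi_X|_{\mathcal C}$ to have constant rank, and fails otherwise (Example 3). With that hypothesis, Theorem 3 contains (1) and gains the factor $h^{(e-d_0)/2}$. The order and leading term in Theorem 3 are the semiclassical counterpart of the calculus in [BG]. The equivalence in Theorem 3, and Theorems 1, 2 and 4, are to my knowledge new.

Outside the clean case I do not claim that $(L_1)$ is necessary or that $r'$ is optimal. The real inequality alone is not sufficient (Example 4).

The hypothesis was suggested by Kashiwara's description of the characteristic variety of $\mathcal D\phi^s$ [Ka]. Theorem 4 is a symplectic version of Teissier's idealistic Bertini theorem [Te]; compare the wave front set results of [AD]. Semialgebraic finiteness was applied to real oscillatory integrals in [BGZZ]. Here it is applied to complex contours.

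## 2. A non-stationary phase lemma

The next lemma assumes no upper bound on the phase or its derivatives.

**Lemma 5.** *Let $P$ be a real polynomial of degree at most $D$ on $\mathbb R^p$, and let $R\ge1$. Suppose that $|\nabla P|\ge R$ on the complex ball $\{|z|\le3\}$. Then for $b\in C_c^\infty(\{|t|<1\})$ and every integer $L\ge0$,*
$$\Big|\int e^{iP(t)}b(t)\,dt\Big|\le C(p,D,L)\,R^{-L}\|b\|_{C^{L+1}}.$$

We use three standard facts.

* **Triviality and triangulation** [BCR, §§9.2–9.3]. Let $(A_\tau)_{\tau\in T}$ be a semialgebraic family of compact sets, with finitely many semialgebraic families of closed subsets. Then $T$ has a finite semialgebraic partition with the following property. Over each piece there are a finite simplicial complex and a semialgebraic family of homeomorphisms $\Phi_\tau$ from it onto $A_\tau$, carrying fixed subcomplexes onto the given subsets.
* **Volume** [YC, Chapter 5]. Members of a semialgebraic family that have dimension at most $j$ and lie in a fixed ball have uniformly bounded $j$-dimensional volume.
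* **Stokes' formula** holds for smooth forms on semialgebraic chains [HLTV, §3].

*Proof.* Define
$$A=\{|z|\le3:\ \operatorname{Im}P(z)\ge R|\operatorname{Im}z|\},$$
$$A'=\{z\in A:\ \operatorname{Im}P(z)\ge R\ \text{ or }\ |\operatorname{Re}z|\ge1\}.$$
Let $B\subset A$ be the closed real ball of radius 2.

Flow $B$ for time $0\le t\le 1$ along the unit vector field $\dot z=i\,\overline{\nabla P}/|\nabla P|$. Trajectories stay in $|z|\le3$, and $\frac{d}{dt}P=i|\nabla P|$. Hence
$$\operatorname{Im}P(z(t))\ge Rt\ge R|\operatorname{Im}z(t)|.$$
Trajectories starting on $\partial B$ keep $|\operatorname{Re}z|\ge1$. So the inclusion $(B,\partial B)\to(A,A')$ is homotopic, as a map of pairs, to a map into $A'$. Thus $[B]=0$ in $H_p(A,A';\mathbb Z)$.

The pairs $\tau=(P,R)$ satisfying the hypothesis form a semialgebraic set. Apply the first fact to $A$ and its subsets $A',B,\partial B$. Over one piece of the partition, let $\beta$ be the fundamental chain of the subcomplex corresponding to $B$. Since $[B]=0$, we can write
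$$\beta=\partial S+S',$$
where $S,S'$ are simplicial chains and $S'$ lies in the subcomplex corresponding to $A'$.

Use these same chains for every $\tau$ in the piece. Applying $\Phi_\tau$ gives
$$\pm B=\partial S_\tau+S'_\tau,$$
with $S_\tau$ in $A$ and $S_\tau'$ in $A'$. There are finitely many pieces and finitely many simplices. By the volume bound, the masses of $S_\tau$ and $S'_\tau$ are at most $C(p,D)$.

Normalize $\|b\|_{C^{L+1}}=1$ and put
$$\tilde b(x+iy)=\sum_{|\alpha|\le L}\partial^\alpha b(x)\frac{(iy)^\alpha}{\alpha!},\qquad \Omega=e^{iP}\tilde b\,dz_1\wedge\dots\wedge dz_p .$$
Then $\tilde b=0$ for $|x|\ge1$, and $|\bar\partial\tilde b|\le C|y|^L$. On $A'$ we have $|\Omega|\le Ce^{-R}$. On $A$ we have
$$|d\Omega|\le Ce^{-R|y|}|y|^L\le CR^{-L}.$$
Stokes' formula gives the result. ∎

## 3. Proof of Theorem 2

### 3.1. Wave packets

Fix a real $\chi\in C_c^\infty(\{|U|<1/2\})$ with $\|\chi\|_{L^2}=1$. For $\omega=(\omega_1,\omega_2,\omega_3)\in\mathbb R^k\times\mathbb R^l\times\mathbb R^l$, put
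$$e_\omega(y',U)=e^{i(\omega_1\cdot y'+\omega_3\cdot U)}\chi(U-\omega_2),\qquad \lambda(\omega)=1+|\omega_1|+|\omega_2|^2+|\omega_3|^2 .$$
For a profile $\varphi$ and $s\in\mathbb R$, define
$$\mathcal V\varphi(\omega)=\langle\varphi,e_\omega\rangle,\qquad\|\varphi\|_s=\sup_\omega\lambda(\omega)^s|\mathcal V\varphi(\omega)|.$$

Fourier inversion gives $\varphi=(2\pi)^{-m}\int\mathcal V\varphi(\omega)e_\omega\,d\omega$, and $\lambda^{-m-1}$ is integrable. Inversion and integration by parts give, respectively,
$$|u|_s\le C_s\|u^\sharp\|_{s+m+1},\qquad\|u^\sharp\|_s\le C_s|u|_{s+1}\qquad(s\ge0).\tag{3}$$
We use the same notation on $X$, with variable $\omega'$.

In this representation, $F$ has kernel $(2\pi)^{-m}\mathcal K$, where
$$\mathcal K(\omega',\omega)=h^{-M_0}\int e^{i\Psi}a\,\chi\Big(\frac{y''}\varepsilon-\omega_2\Big)\chi\Big(\frac{x''}\varepsilon-\omega_2'\Big)d\zeta ,$$
$$\Psi=\frac\phi h+\omega_1\cdot y'-\omega_1'\cdot x'+\frac{\omega_3\cdot y''-\omega_3'\cdot x''}\varepsilon,$$
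and $M_0=(n+N+l')/2$. By (3), $(T_\mu)$ follows once we prove, for every $s\ge0$,
$$\lambda(\omega')^s|\mathcal K(\omega',\omega)|\le C_s\,h^{-M_0-1-(1-\mu)s}\lambda(\omega)^{\mu s}.\tag{4}$$

### 3.2. Proof of (4)

For complex $\zeta$, using almost analytic extensions of the derivatives of $\phi$, set
$$\rho'=|\phi_{x'}|+|x''|^2+|\phi_{x''}|^2,\qquad\rho=|\phi_\theta|+|\phi_{y'}|+|y''|^2+|\phi_{y''}|^2.$$
Since $\phi$ is nondegenerate, we can use $(\gamma,\phi_\theta)$ as coordinates. Every smooth function differs from its restriction to $\phi_\theta=0$ by a combination of the $\phi_{\theta_j}$. Hence $(L_\mu)$ gives
$$\rho'\le C_j(\rho^\mu+|\operatorname{Im}\zeta|^j)\quad\text{for all }j.\tag{5}$$

Fix $s$, and put $\kappa=1/(2s+2)$ and $\sigma=h^\kappa\ge\varepsilon$. Let $C_0,C_1$ be large constants. We distinguish three regions.

**Region I: $h\lambda(\omega')\ge C_0$.** The kernel vanishes unless $\varepsilon\omega_2'$ is bounded. So we may assume that $\xi=(h\omega_1',\varepsilon\omega_3')$ satisfies
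$$|\xi|\ge1+2\sup|\phi_x|,\qquad h\lambda(\omega')\le C|\xi|^2.$$
Each integration by parts in $x$ gains a factor $C\varepsilon/|\xi|\le C\lambda(\omega')^{-1/2}$. This proves (4).

**Region II: $h\lambda(\omega')\le C_1(h\sigma^{-2}\lambda(\omega))^\mu$.** Here (4) follows from $|\mathcal K|\le Ch^{-M_0}$ and $\sigma^{-2\mu s}\le h^{-1}$.

**Region III: the complement of I and II.** Since $\lambda(\omega')\le C_0/h$, it suffices to prove that $\mathcal K=O(h^\infty)$ uniformly. We may assume that $h$ is small.

Take a partition of unity in $(x',y',\theta)$ on balls of radius $\sigma/2$. The number of terms is at most a fixed power of $1/h$. For each term, let $\zeta_0$ be the point given by the centre of the ball and by $x''=\varepsilon\omega_2'$, $y''=\varepsilon\omega_2$. Substitute $\zeta=\zeta_0+\Delta t$, where $\Delta$ multiplies the $(x',y',\theta)$ components by $\sigma$ and the others by $\varepsilon$. The new amplitudes are supported in $|t|<1$ and are bounded in $C^\infty$.

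Choose an integer $D\ge1/\kappa$, so that $\sigma^D\le h$. Let $\phi_*$ be the Taylor polynomial of $\phi$ of degree $D$ at $\zeta_0$. As a function of $t$, the factor $e^{i(\phi-\phi_*)/h}$ is bounded in $C^\infty$, and we absorb it into the amplitude. The remaining phase is a real polynomial $P(t)$ of degree at most $D$.

Define $\rho_*,\rho_*'$ like $\rho,\rho'$, with $\phi_*$ in place of $\phi$. The Taylor series of an almost analytic function at a real point is holomorphic. Thus, for complex $|t|\le3$, the extension of $\nabla\phi$ differs from $\nabla\phi_*$ by $O(\sigma^D)$. From (5) with $j=D$ we obtain
$$\rho_*'\le C(\rho_*+h)^\mu\qquad(|t|\le3).\tag{6}$$

We claim that $|\nabla P|\ge1/\sigma$ on this complex ball. At a point where this fails,
$$|\partial_\theta\phi_*|,\quad|\partial_{y'}\phi_*+h\omega_1|,\quad|\partial_{x'}\phi_*-h\omega_1'|\ \le\ h\sigma^{-2},$$
$$|\partial_{y''}\phi_*+\varepsilon\omega_3|,\quad|\partial_{x''}\phi_*-\varepsilon\omega_3'|\ \le\ \varepsilon\sigma^{-1}.$$
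Also $|y''-\varepsilon\omega_2|\le3\varepsilon$ and $|x''-\varepsilon\omega_2'|\le3\varepsilon$. Therefore
$$\rho_*+h\le Ch\sigma^{-2}\lambda(\omega),\qquad h\lambda(\omega')\le C(\rho_*'+h\sigma^{-2}).$$
Since $h\sigma^{-2}\le1$, inequality (6) yields
$$h\lambda(\omega')\le C(h\sigma^{-2}\lambda(\omega))^\mu,$$
with $C$ independent of $C_1$. For $C_1>C$, this contradicts the definition of Region III.

Lemma 5 now bounds every term by $C_Lh^{-M_0}\sigma^L$, for all $L$. This proves (4), and hence $(T_\mu)$.

### 3.3. The converse

Let $p=(x_0,\xi_0;y_0,\eta_0)\in\Gamma$ be close to $p_0$, and let $\varepsilon>|g(p)|$ be small. Put
$$u(y)=e^{(i(y-y_0)\cdot\eta_0-|y-y_0|^2/2)/h},\qquad v(x)=e^{(i(x-x_0)\cdot\xi_0-|x-x_0|^2/2)/h}.$$
Since $|\eta_0'|+|y_0''|^2+|\eta_0''|^2\le C\varepsilon$, we have $|u|_s\le C_s\varepsilon^{-s}$. So $(T_\mu)$ gives
$$h^j|Fu|_j\le C_j\varepsilon^{\mu j-3M}.$$

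The phase of $\langle Fu,v\rangle$ has one real stationary point, the one corresponding to $p$. Its Hessian is $\operatorname{Hess}\phi+i\operatorname{diag}(I_n,I_m,0)$. Taking imaginary parts shows that a null vector has zero $x$ and $y$ components. Nondegeneracy of $\phi$ then shows that it vanishes. Stationary phase [Hö, Theorem 7.7.5] and ellipticity give
$$|\langle Fu,v\rangle|\ge c\,\varepsilon^m,$$
uniformly for $p$ near $p_0$.

Among the operators $hD_{x_i'}$, $(x_i'')^2$ and $(hD_{x_i''})^2$, choose one, $A$, whose symbol at $(x_0,\xi_0)$ has a value $A_0$ with $|A_0|\ge c|f(p)|$. Then
$$\|A^jFu\|_{L^2}\le Ch^j|Fu|_j,\qquad\|(A-A_0)^jv\|_{L^2}\le C_j\varepsilon^j.$$
Expanding $A_0^s=(A-(A-A_0))^s$, we find
$$|f(p)|^s\varepsilon^m\le C_s\sum_{j=0}^s\varepsilon^{s-j}h^j|Fu|_j\le C_s\,\varepsilon^{\mu s-3M}.$$
Choose $s$ with $\mu-(3M+m)/s\ge\nu$, and let $\varepsilon\downarrow|g(p)|$. ∎

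## 4. Proof of Theorem 1

For $\mu=1$, the loss $h^{-M}$ in Theorem 2 is independent of $s$. This allows us to recover the order and the expansion from scalar integrals.

### 4.1. From weak to strong asymptotics

**Lemma 6.** *Let $\varphi_h$ be profiles supported in a fixed compact set in $x'$, with $\|\varphi_h\|_s\le C_sh^{-M}$ for all $s$.*

*(a) If $\langle\varphi_h,\psi\rangle=O(h^\alpha)$ for every Schwartz function $\psi$, then $\|\varphi_h\|_s=O(h^{\alpha-\delta})$ for all $s$ and all $\delta>0$.*

*(b) Suppose that each $\langle\varphi_h,\psi\rangle$ has an asymptotic expansion in terms $h^\alpha(\log h)^j$. Here $0\le j\le J$, with $J$ fixed, and $\alpha$ runs through a fixed sequence tending to $+\infty$. Then $\varphi_h$ has such an expansion in Schwartz space.*

*Proof.* (a) By Banach–Steinhaus, the family $h^{-\alpha}\varphi_h$ is equicontinuous on $\mathcal S$. The Schwartz seminorms of $e_{\omega'}$, cut off in $x'$, grow polynomially in $\omega'$. Hence $\|\varphi_h\|_{-s_1}\le Ch^\alpha$ for some $s_1$. Now use
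$$\|\varphi\|_{-(1-t)s_1+ts_2}\le\|\varphi\|_{-s_1}^{1-t}\|\varphi\|_{s_2}^t,$$
with $t$ small and $s_2$ large.

(b) The coefficients are successive weak limits, so they are tempered distributions $\varphi_{\alpha j}$. We show that they are Schwartz functions. Fix $\alpha$, and let $S_h$ be the sum of the terms with exponent less than $\alpha+3$. As in (a), for some $s_1$,
$$\|\varphi_h-S_h\|_{-s_1}\le Ch^{\alpha+2}.$$

The functions $t^\beta(\log t)^i$ are linearly independent. So the coefficients of $t\mapsto S_{th}$ in this basis are fixed linear combinations of finitely many values $S_{t_\nu h}$, with $t_\nu\in(0,1]$. The coefficient of $t^\alpha(\log t)^i$ is
$$h^\alpha\sum_{j\ge i}\binom ji(\log h)^{j-i}\varphi_{\alpha j}.$$
Solving this triangular system gives $\varphi_{\alpha j}=\sum_\nu c_\nu(h)S_{t_\nu h}$, with $c_\nu(h)=O(h^{-\alpha-1})$. Consequently, for all $h$ and $s$,
$$|\mathcal V\varphi_{\alpha j}|\le C_sh^{-M-\alpha-1}\lambda^{-s}+Ch\lambda^{s_1}.$$

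Given $L$, take $h=h_0\lambda^{-s_1-L}$ and $s$ large. This gives $\mathcal V\varphi_{\alpha j}=O(\lambda^{-L})$, so $\varphi_{\alpha j}\in\mathcal S$. Part (a) now applies to every remainder of the expansion. ∎

### 4.2. The order

Write $v=(x'',y'')$ and $V=(U',U)$. For $\psi\in\mathcal S$,
$$\langle(Fu)^\sharp,\psi\rangle=\varepsilon^{-n-N-l'}\mathcal I_\varepsilon(b),\qquad \mathcal I_\varepsilon(b)=\int e^{i\phi/h}\,b(\zeta,v/\varepsilon)\,d\zeta,\tag{7}$$
where $b(\zeta,V)=a(\zeta;h)\,u^\sharp(y',U)\,\overline{\psi(x',U')}$. The function $b$ is compactly supported in $\zeta$ and Schwartz in $V$.

Put $G=(v,\nabla\phi)$ and $W=\nabla\phi/\varepsilon$. The operator
$$(1+|W|^2)^{-1}(1-iW\cdot\varepsilon\nabla_\zeta)$$
fixes $e^{i\phi/h}$. On a function of $(\zeta,G(\zeta)/\varepsilon)$, the derivative $\varepsilon\partial_{\zeta_j}$ acts as $\varepsilon\partial_{\zeta_j}+\partial_jG\cdot\nabla_{V,W}$. Integrating by parts $L$ times therefore gives
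$$\mathcal I_\varepsilon(b)=\int e^{i\phi/h}B_L(\zeta,G(\zeta)/\varepsilon,\varepsilon)\,d\zeta.\tag{8}$$
Here $B_L(\zeta,V,W,\varepsilon)$ is polynomial in $\varepsilon$. It and all its derivatives are $O((1+|V|+|W|)^{-L})$, with constants bounded by seminorms of $b$.

Use the coordinates $(\gamma,\phi_\theta)$. On $\phi_\theta=0$, the function $|G|$ is comparable to the distance to $\Sigma'\times\Sigma$. Admissibility of $d$ thus gives
$$\operatorname{vol}\{|G|\le\delta\}\le C\delta^q,\qquad q=N+n+m-k'-d.$$
Taking $L>q$ in (8) and summing dyadically, we bound $\varepsilon^{-q}|\mathcal I_\varepsilon(b)|$ by a seminorm of $b$. By (7), for some fixed $s$,
$$|\langle(Fu)^\sharp,\psi\rangle|\le C_\psi\,\varepsilon^{m-n-d}|u|_s.\tag{9}$$
Theorem 2, estimate (9) and Lemma 6(a) prove Theorem 1(a).

### 4.3. The expansion

We use the following classical theorem [Ma], [AGV, Chapters 6–7]. Let $\Phi$ be real valued and analytic near a compact set, and suppose that it vanishes at its critical points in that set. Then there are $Q,J$ such that, for every smooth $A$ supported in the set, $\int e^{i\Phi/h}A$ has an asymptotic expansion in terms $h^{i/Q}(\log h)^j$, with integers $i\ge0$ and $0\le j\le J$.

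We reduce $\mathcal I_\varepsilon(b)$ to such integrals. Expanding $a$ and $u^\sharp$, we may assume that $b$ is independent of $h$.

Let $p=l+l'$. Decompose $b$ according to its parity in each $V_j$. Whitney's theorem on even functions, followed by Seeley extension, gives
$$b(\zeta,V)=\sum_{\beta\in\{0,1\}^p}V^\beta b_\beta(\zeta,V_1^2,\dots,V_p^2),$$
with each $b_\beta$ Schwartz. By Fourier inversion,
$$b(\zeta,V)=\sum_\beta V^\beta\int e^{i\sum\tau_jV_j^2}c_\beta(\zeta,\tau)\,d\tau,$$
with each $c_\beta$ Schwartz.

Split each $\tau_j$ integral smoothly into parts with $|\tau_j|\le2$ and $|\tau_j|\ge1$. If $c\in\mathcal S(\mathbb R)$ vanishes on $(-1,1)$, the Fresnel integral gives
$$\int e^{i\tau V^2}c(\tau)\,d\tau=\int e^{2iVW}\Big(\int e^{i\tau W^2}c^*(\tau)\,d\tau\Big)dW,$$
where
$$c^*(\tau)=\pi^{-1/2}e^{-i\pi(\operatorname{sgn}\tau)/4}|\tau|^{-3/2}c(-1/\tau).$$
The function $c^*$ is smooth and supported in $[-1,1]$. The inner integral is rapidly decreasing in $W$. So, after substituting $W=w/\varepsilon$, we may insert a fixed cutoff near $w=0$ at a cost of $O(h^\infty)$.

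Apply this identity in each variable with $|\tau_j|\ge1$. Modulo $O(h^\infty)$, the integral $\mathcal I_\varepsilon(b)$ becomes a finite sum of integer powers of $\varepsilon$ times integrals $\int e^{i\Phi_S/h}A\,d\zeta\,d\tau\,dw$. Here $S\subset\{1,\dots,p\}$, the amplitudes are smooth and supported in a fixed compact set, and
$$\Phi_S=\phi(\zeta)+\sum_{j\notin S}\tau_jv_j^2+\sum_{j\in S}(\tau_jw_j^2+2v_jw_j).$$

At a critical point of $\Phi_S$, the $\tau$ and $w$ equations force $v=0$ and $w=0$. The $\zeta$ equations then give $\nabla\phi=0$. Since $\phi$ is analytic, it vanishes on its critical set near $0$. So the classical theorem applies, with $Q,J$ independent of $b$. We take $Q$ even.

Theorem 2 and Lemma 6(b) now give an expansion of $(Fu)^\sharp$ in $\mathcal S$. By (9), the terms with $\alpha<r'$ vanish, as do those with $\alpha=r'$ and $j>0$. This proves (2). ∎

## 5. Proof of Theorem 3

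At a point of $\mathcal C$, regard $\mathcal R=T\Gamma$ as a linear relation. For every subspace $H$ of $T(T^*Y)$,
$$\mathcal R(H^\perp)=\mathcal R(H)^\perp.\tag{10}$$
Indeed, $z\in\mathcal R(H)^\perp$ if and only if $(z,0)$ lies in
$$\big(\mathcal R\cap(T(T^*X)\times H)\big)^\perp=\mathcal R+(0\times H^\perp).$$
Cleanness gives $\mathcal R(T\Sigma)=d\pi_X(T\mathcal C)$. In the model, $T\Sigma^\perp=\ker d\eta'$ and $T\Sigma'^\perp=\ker d\xi'$.

**1 ⇒ 2.** By cleanness, $y''$ and $\eta$ generate the ideal $\mathfrak a$ of all smooth functions on $\Gamma$ that vanish on $\mathcal C$. We have $\mathfrak a^2\subset(g)$. Since $x''$ and $\xi''$ vanish on $\mathcal C$, their quadratic monomials lie in $(g)$. It remains to treat $\xi'$.

Along $\mathcal C$ we have $\mathcal R(T\Sigma)=T\Sigma'$. By (10), $d\xi'$ vanishes on $\mathcal R\cap\ker d\eta'$. The linear relations among the forms $d\eta_i'|_{\mathcal R}$ correspond, under the symplectic form, to the space
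$$\{\dot w\in T\Sigma:(0,\dot w)\in\mathcal R\}\cong\ker d(\pi_X|_{\mathcal C}).$$
This space has constant dimension $d_0$. So there are smooth functions $c_{ji}$ with $d\xi_j'=\sum_i c_{ji}\,d\eta_i'$ on $T\Gamma$ along $\mathcal C$.

The function $\xi_j'-\sum_i c_{ji}\eta_i'$ vanishes to second order on $\mathcal C$, so it belongs to $\mathfrak a^2$. Thus $(f)\subset(g)$, which implies $(L_1)$.

**2 ⇒ 3** is part of Theorem 2.

**3 ⇒ 1.** Theorem 2 gives $|f|\le C|g|^\nu$ for some $\nu>1/2$. Take a curve in $\Gamma$ through $p_0$ whose velocity lies in $\ker d\eta'$. Along it $g=O(t^2)$, so $\xi'=o(t)$. Hence $\mathcal R(T\Sigma^\perp)\subset T\Sigma'^\perp$. By (10), $T\Sigma'\subset d\pi_X(T\mathcal C)$.

**The expansion.** Assume the three conditions. The set $Z=\{G=0\}$ is identified with $\mathcal C$. It has codimension $q=N+n+m-k'-d_0$, and cleanness gives $\ker dG=TZ$.

Choose coordinates $(c,t)$ with $Z=\{t=0\}$ and $t\in\mathbb R^q$. Then $|G|\asymp|t|$. Also $\phi=O(|t|^2)$, because $\nabla\phi$ vanishes on $Z$ and $\phi(0)=0$.

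For $b$ independent of $h$, substitute $t\mapsto\varepsilon t$ in (8). The functions $\phi(c,\varepsilon t)/\varepsilon^2$ and $G(c,\varepsilon t)/\varepsilon$ are smooth down to $\varepsilon=0$. After removing the Jacobian factor $\varepsilon^q$, the $j$th $\varepsilon$-derivative of the integrand is $O((1+|t|)^{3j-L})$. As $L$ is arbitrary, $\varepsilon^{-q}\mathcal I_\varepsilon(b)$ is smooth down to $\varepsilon=0$. Equation (7), Theorem 2 and Lemma 6(b) give the asserted inclusion.

**The leading term.** Let $H_c(t)$ be the quadratic part of $\phi(c,t)$, and let $v_c(t)$ be the linear part of $v(c,t)$. Let $dc$ be the density on $Z$ for which $d\zeta=dc\,dt$ along $Z$. Then
$$\lim_{\varepsilon\to0}\varepsilon^{-q}\mathcal I_\varepsilon(b)=\lim_{\delta\downarrow0}\int_Z\int_{\mathbb R^q}e^{iH_c(t)-\delta|t|^2}\,b(c,v_c(t))\,dt\,dc.\tag{11}$$

To see this, insert $e^{-\delta|t|^2/\varepsilon^2}$ into $\mathcal I_\varepsilon(b)$. For fixed $\delta>0$, rescaling gives the integral on the right. The $\varepsilon\nabla$-derivatives of the inserted factor are bounded uniformly for $0\le\delta\le1$. After the integrations by parts leading to (8), dominated convergence shows that the limit $\delta\to0$ is uniform in $\varepsilon$. So the two limits commute. Together, (7) and (11) determine the leading profile of $Fu$.

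**Sharpness.** Take $u^\sharp=\beta(y')e^{-|U|^2}$ and $\psi=\beta_1(x')e^{-|U'|^2}$, where $\beta,\beta_1\ge0$ have small support and equal 1 at $0$. The inner integral in (11) is then Gaussian, with limiting quadratic form $|v_c(t)|^2-iH_c(t)$.

This form is nondegenerate. Taking real parts shows that a complex null vector is annihilated by $v_c$. It is then annihilated by the Hessian of $\phi$, hence by $dG$, and so it is zero.

Thus (11) equals $\int_Za_0\beta\beta_1\,w(c)\,dc$, with $w$ continuous and nowhere zero. Since $(x',y')$ embeds $Z$, this integral is nonzero when $a_0(0)\ne0$ and the supports are small. ∎

## 6. Proof of Theorem 4

Work in analytic model coordinates near a point of $\Gamma\cap(\Sigma'\times\Sigma)$. Since $\Sigma'$ is Lagrangian, $f=\xi$. We may assume that $f\not\equiv0$.

Let $\Omega$ be a small neighbourhood of the point in the complexification of $\Gamma$, and let $Z=\{f=g=0\}\subset\Omega$. By Hironaka's principalization theorem (see [BM]), there is a proper surjective holomorphic map $\varpi:\widetilde\Omega\to\Omega$ from a complex manifold, on which the ideal $(f,g)$ is locally generated by a single function $G\not\equiv0$. Consider the analytic set
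$$B=\{G=0,\ \ g_i/G=0\text{ for all }i\}\subset\widetilde\Omega.$$
Near a point of $\varpi^{-1}(Z)\setminus B$ we have $|f|\le C|G|\le C'|g|$. By properness, $(L_1)$ holds at every real point of $Z\setminus\varpi(B)$.

We claim that $x\circ\varpi$ has rank less than $n$ on every complex submanifold of $B$. Otherwise it has a local holomorphic section $t\mapsto\sigma(t)\in B$. In local coordinates, extend this section to $\sigma(t,\tau)=\sigma(t)+\tau v$, choosing the vector $v$ so that $G\circ\sigma\not\equiv0$. Pull all functions back by $\sigma$, so that $x=t+O(\tau)$.

Let $\tau^a$ be the highest power of $\tau$ dividing $G$. By the definition of $B$, we have $a\ge1$, and $\tau^{a+1}$ divides every $g_i$. Hence
$$\eta'=O(\tau^{a+1}),\qquad(y'',\eta'')=O(\tau^b)\ \text{ for an integer $b$ with }2b\ge a+1.$$
Since $\xi$ and $g$ together generate $(G)$,
$$\xi=\tau^a\xi_*(t)+O(\tau^{a+1}),\qquad\xi_*\not\equiv0.$$

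Evaluate the identity $d\xi\wedge dx=d\eta\wedge dy$ on $(\partial_\tau,\partial_{t_j})$. The left side is $a\tau^{a-1}\xi_{*j}+O(\tau^a)$. The right side is $O(\tau^a)+O(\tau^{2b-1})=O(\tau^a)$. Hence $\xi_*\equiv0$, a contradiction.

Stratifying $B$ by rank, we see that $x(\varpi(B))$ lies in a countable union of complex submanifolds of $\mathbb C^n$ of positive codimension. Each of these meets $\mathbb R^n$ in a null set.

Condition $(L_1)$ is open. So the points of $K\cap(\Sigma'\times\Sigma)$ where it fails form a compact set. Its projection $E$ is compact, and it is null by the local argument.

Finally, microlocalize $F$ near a point of $\Sigma'\setminus E$ and take a fine finite partition of unity on $K$. Pieces supported away from $T^*X\times\Sigma$ contribute $O(h^\infty)$. Theorem 1(b) applies to the others. ∎

## 7. Examples

**Example 1: a composition that is nowhere clean.** Take $n=2$, $m=3$, $N=0$, $x''=x_2$, $y''=y_3$, and
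$$\phi=y_1^4+y_2^4+x_1y_1^2y_2^2+y_3(x_2+y_1^2).$$
For small complex $\zeta$ we have $|y'|^3\le C(\rho+|y'||y_3|)$, and therefore $|y'|^4\le C\rho$. Since $\phi_{y_3}=x_2+y_1^2$, it follows that
$$\rho'=|y_1y_2|^2+|x_2|^2+|y_3|^2\le C\rho.$$
So Theorem 1 applies.

Here $\mathcal C$ is the $x_1$-axis, while the tangent spaces intersect in dimension 3 at every point of it. Moreover $\xi_1=y_1^2y_2^2$ does not belong to $(g)$. Indeed, on $x_1=y_3=x_2+y_1^2=0$ that ideal becomes $(y_1^3,y_2^3)$. Thus $(L_1)$ is strictly weaker than the ideal inclusion $(f)\subset(g)$.

Fractional powers and logarithms cannot be omitted from (2). They already occur when $X$ is a point, for $\phi=y^3$ and $\phi=y_1^2y_2^2$.

**Example 2: the order in (1) is not sharp.** Let $Fu(x)=\int_{\mathbb R^j}u(x,t)\,dt$, and let $\Sigma,\Sigma'$ be the origins. The intersection is clean, with $e=m-n=j$ and $d_0=0$. Statement (1) gives order $r$. Theorem 3 gives the exact order $r+j/2$.

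**Example 3: cleanness alone is insufficient.** Let $Fu(x)=\int_{\mathbb R}u(x,t)\,dt$, and let $\Sigma$ be the curve $\{x=t^3\}$ in the zero section of $T^*\mathbb R^2$. In the coordinates $(x,\xi,t)$ on $\Gamma$, the set $\mathcal C$ is cut out by $x-t^3=\xi=0$. The intersection is clean, and $\Gamma(\Sigma)$ is the zero section of $T^*\mathbb R$.

Take $u=\beta(t)e^{-(x-t^3)^2/h}\in I^0(\Sigma)$, where $\beta$ is a cutoff equal to 1 near $0$. Then $Fu(0)\asymp h^{1/6}$, whereas $Fu(x)\asymp h^{1/2}$ for each small $x\ne0$. The exponents do not differ by a multiple of $1/2$. So $Fu$ belongs to no class $I^r(\Gamma(\Sigma))$.

**Example 4: complex points matter.** Take $n=m=1$, $N=0$ and $\phi=y^3/3+x^2y$, and let $\Sigma,\Sigma'$ be the zero sections. At real points,
$$|\xi|=|2xy|\le x^2+y^2=|\eta|.$$
If $a$ and $u$ equal 1 near the origin, then near $x=0$,
$$Fu(x)=2\pi h^{-1/6}\operatorname{Ai}(h^{-2/3}x^2)+O(h^\infty).$$
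Its derivative of order $6j$ at $0$ has size $h^{-1/6-2j}$. So $Fu$ belongs to no class $I^{r-}(\Sigma')$.
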